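\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ztop}{Z_{\mathrm{top}}}
\DeclareMathOperator{\ord}{ord}
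\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Poles of local zeta functions at finite and infinite places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monodromy conjecture predicts that the real poles of the Igusa and
topological zeta functions of a polynomial are, up to an integer, poles of its
complex zeta function. We prove that this integer cannot be omitted, and that
it cannot be bounded independently of the dimension. For instance, we give a
polynomial in eight variables for which $-5/2$ is a pole of the topological zeta
function and of the zeta function over $\Q_p$ for every odd $p$, but is not a
pole over $\R$ or over $\CC$. The discrepancy is caused by Huygens' principle
on a quadric cone.
\end{abstract}

\maketitle

\section{Introduction}

The local zeta function of a polynomial $g$ is the meromorphic continuation of
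the integral of $|g|^s$ over a local field. Over $\CC$, its poles are integral
translates of roots of the Bernstein--Sato polynomial \cite{Ber72}. By theorems
of Malgrange and Barlet, their classes modulo $\Z$ correspond exactly to the
eigenvalues of the local monodromies of $g$ \cite{Mal83,Bar84}. Much less is
known about the poles of Igusa's $p$-adic zeta function and of the topological
zeta function of Denef and Loeser. The monodromy conjecture asserts that their
real parts also give eigenvalues of the monodromy, and its strong form asserts
that they are roots of the Bernstein--Sato polynomial. We refer to
\cite{Den91,DL92,Igu00} for these conjectures, and to \cite{Loe88,Loe90} for
the first general results.

The monodromy conjecture is therefore a comparison between places: it says that
every non-Archimedean pole is congruent modulo $\Z$ to a complex pole. One is
led to ask whether every non-Archimedean pole is itself a complex pole. This is
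the analytic counterpart of the strong conjecture, and it holds in the two
classical families of examples. For plane branches it follows from
\cite{Loe88,Lic89}, see also \cite{Bla19}. For reduced irreducible regular
prehomogeneous spaces and almost all primes, it follows from \cite{KSZ90} and
Igusa's formula for the complex zeta function \cite[Chapter~6]{Igu00}. Davis,
L\H{o}rincz, and Yang found a root of a Bernstein--Sato polynomial that is not a
complex pole \cite{DLY24}, but we are not aware of an earlier example of this
kind among the poles of $p$-adic or topological zeta functions.

In this paper we answer the question in the negative, for both zeta functions.
We do not settle the monodromy conjecture or its strong form. Our results show
that neither can be proved by matching the poles at the finite places with
those at the complex place.

We now describe the examples and the reason for their behavior.

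\subsubsection*{The polynomials}

Let $k\ge 1$ and $m\ge 3$, let $Q=x_0^2\pm x_1^2\pm\dots\pm x_{2k+1}^2$, and set
\[
f=(x_0+u^2)^m+y\,Q(x),\qquad s_0=-1-\frac{4k+1}{2m}.
\]
If $k\ge 2$, then $s_0$ is a pole of the zeta function of $f$ over every
non-Archimedean local field of odd residue characteristic, and a pole of its
topological zeta function (Theorems~\ref{t:igusa} and~\ref{t:top}). On the other
hand, all poles of the complex zeta function in the half-plane $\re s>-k-1$ lie
in $\frac1m\Z$ (Theorem~\ref{t:complex}), and so $s_0$ is not one of them.
Neither is it a pole over $\R$ when $Q$ is definite. The example in the abstract
is
\[
(x_0+u^2)^3+y\,(x_0^2+x_1^2+\dots+x_5^2).
\]
For large $m$, the distance from $s_0$ to every complex pole in $s_0+\Z$ is at
least $k$, which is about half the number of variables. If one only asks for a
pole at the primes $p\equiv 3 \pmod 4$, then six variables suffice.

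\subsubsection*{Integration along the fibers}

Integrating over $y$ replaces the ambient space by the cone $\{Q=0\}$ with its
canonical measure, which we then push forward to the $x_0$-line. Over a
non-Archimedean field, the resulting density is
\[
A+B\,|x_0|^{2k-1},
\]
where $B\ne 0$ if $k\ge 2$. The line $x_0=0$ is tangent to the parabola
$x_0+u^2=0$, and the second term of the density turns this tangency into a pole.
Over $\CC$, the normalized absolute value of $x_0^{2k-1}$ is the polynomial
$(x_0\bar x_0)^{2k-1}$. The push-forward is smooth, and the tangency leaves no
trace.

The separate ingredients are known. The density is one of Siegel's local
densities \cite{Sie35}. The smoothness over $\CC$ is a form of Huygens'
principle in an even number of variables, cf.\ \cite[Chapter~III]{GS64}.
Differential forms with zeros can produce poles unrelated to the monodromy
\cite{Vey07}; the point here is that such a form arises by itself from the
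standard one. Encoding an equation by a term $yQ$ is a familiar device, see for
instance \cite{Mus22}, and adding a power of a second function is the
construction of the L\^e--Iomdin series, cf.\ \cite{Sie90}.

\subsubsection*{The Bernstein--Sato polynomial}

Over $\R$, the function $|x_0|^{2k-1}$ is not smooth. Using a Lorentzian form
$Q$, we deduce that $s_0$ is a root of the Bernstein--Sato polynomial of $f$
when $k\ge 2$ and $m\ge 2k+1$ (Proposition~\ref{p:root}). In this range, then,
$s_0$ behaves as the strong monodromy conjecture predicts, although the complex
zeta function does not see it.

\section{Preliminaries on zeta functions}

\subsection{Non-Archimedean and topological zeta functions}

Let $K$ be a non-Archimedean local field of any characteristic, with valuation
ring $\cO$, uniformizer $\varpi$, and residue field $\F_q$. We set
$|a|=q^{-\ord a}$ and give $\cO^n$ volume one.

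\begin{definition}
The \emph{Igusa zeta function} of $g\in\cO[z_1,\dots,z_n]$ is the meromorphic
continuation of $Z_K(g,s)=\int_{\cO^n}|g|^s\,dz$.
\end{definition}

For the polynomials considered below, the continuation will be given by an
explicit rational function of $q^{-s}$.

Let now $g\in\CC[z_1,\dots,z_n]$ be nonconstant, and let $\pi\colon Y\to\CC^n$
be a log resolution of $g$. Write $\pi^*\{g=0\}=\sum N_iE_i$ and
$K_{Y/\CC^n}=\sum(\nu_i-1)E_i$. For a set of indices $I$, possibly empty, let
$E_I^\circ$ be the locus of points lying on $E_i$ exactly for $i\in I$.

\begin{definition}[\cite{DL92}]
The \emph{topological zeta function} of $g$ is
\[
\Ztop(g,s)=\sum_I\chi(E_I^\circ)\prod_{i\in I}\frac1{\nu_i+N_is}.
\]
\end{definition}

\begin{remark}
The local topological zeta function at the origin is defined by using
$E_I^\circ\cap\pi^{-1}(0)$ in place of $E_I^\circ$. The two agree when $g$ is
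weighted homogeneous with positive weights, as our polynomials are. Indeed, on
an equivariant resolution $\CC^*$ acts on $E_I^\circ\setminus\pi^{-1}(0)$
without fixed points.
\end{remark}

We will obtain $\Ztop$ from $Z_K$ by the following standard passage to the
limit.

\begin{lemma}
\label{l:limit}
Let $g\in\Z[z_1,\dots,z_n]$ be nonconstant. Assume that there is a rational
function $G(q,t)\in\Q(q,t)$ whose expansion in powers of $t=q^{-s}$ equals
$Z_K(g,s)$ for $K=\F_q(\!(\varpi)\!)$ and every odd prime power $q$. Then, for
real $s\gg 0$,
\[
\Ztop(g,s)=\lim_{q\to1}G(q,q^{-s}).
\]
\end{lemma}

\begin{proof}
Let $\cX_e$ be the scheme over $\Z[1/2]$ of $e$-jets along which $g$ has order
exactly $e$. The number $\#\cX_e(\F_q)$ is the coefficient of $t^e$ in
$q^{n(e+1)}G(q,t)$. This is a rational function of $q$ with integral values at
infinitely many integers, hence a polynomial. By Katz's theorem
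\cite[Theorem~6.1.2]{Kat08}, the Hodge--Deligne polynomial of $(\cX_e)_\CC$ is
this polynomial evaluated at the product of the two variables.

Write $H(V)$ for the Hodge--Deligne polynomial of $V$ with both variables set
equal to $\sqrt q$. The resolution formula for the motivic zeta function
\cite[Section~3.3]{DL01} now gives
\[
G(q,t)=q^{-n}\sum_IH(E_I^\circ)\prod_{i\in I}
\frac{(q-1)\,q^{-\nu_i}t^{N_i}}{1-q^{-\nu_i}t^{N_i}}.
\]
It remains to set $t=q^{-s}$ and let $q$ tend to $1$.
\end{proof}

\subsection{Archimedean zeta functions}

The \emph{Bernstein--Sato polynomial} of a nonconstant polynomial or holomorphic
germ $g$ is the monic polynomial $b(s)$ of least degree such that
\begin{equation}
\label{eq:bernstein}
L(s)\,g^{s+1}=b(s)\,g^s
\end{equation}
for some differential operator $L(s)$ depending polynomially on $s$. Its roots
are negative rational numbers \cite{Kas76}. For
$g=z_1^{d_1}+\dots+z_r^{d_r}$ with all $d_i\ge2$, they are $-1$ and the numbers
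$-\sum j_i/d_i$ with $1\le j_i<d_i$, see \cite{Yan78}.

\begin{definition}
The \emph{complex zeta function} of $g$ is the meromorphic continuation of the
family of distributions
\[
\Phi\mapsto\int_{\CC^n}|g|^{2s}\,\Phi,\qquad \Phi\in C_c^\infty(\CC^n).
\]
If $g$ has real coefficients, its \emph{real zeta function} is defined in the
same way by $\int_{\R^n}|g|^s\,\Phi$. A \emph{pole} is a number that is a pole
for at least one test function $\Phi$.
\end{definition}

We need to control the poles after dividing by a power of $g$.

\begin{lemma}
\label{l:continuation}
Let $g$ be a nonconstant holomorphic germ at $p\in\CC^n$ with Bernstein--Sato
polynomial $b$, and let $j\in\Z$. Near $p$, the family of distributions
$g^{-j}|g|^{2s}$, defined for $\re s\gg0$, extends meromorphically to $\CC$. The
order of its pole at $s_1$ is at most the number of roots of $b$ in
$s_1+\Z_{\ge0}$, counted with multiplicity.
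\end{lemma}

\begin{proof}
We iterate \eqref{eq:bernstein} and conjugate the coefficients. Since $b$ has
rational coefficients and antiholomorphic operators commute with multiplication
by holomorphic functions, we get an operator $\bar L_\ell(s)$, polynomial in
$s$, such that
\[
b(s)\,b(s+1)\cdots b(s+\ell-1)\,g^{-j}|g|^{2s}
=\bar L_\ell(s)\big(\bar g^{\,\ell}g^{-j}|g|^{2s}\big).
\]
This holds where $g\ne0$, and therefore everywhere if $\re s\gg0$. The
right-hand side is a holomorphic family of distributions for $2\re s>j-\ell$,
and $\ell$ is arbitrary.
\end{proof}

\subsection{Notation}

For the rest of the paper we fix integers $k\ge1$ and $m\ge3$ and signs
$a_1,\dots,a_{2k+1}\in\{\pm1\}$. We write $x=(x_0,x')$ with
$x'=(x_1,\dots,x_{2k+1})$, and set
\[
Q=x_0^2+\sum_{i=1}^{2k+1}a_ix_i^2,\qquad w=x_0+u^2,\qquad f=w^m+yQ.
\]
Thus $f$ is a polynomial in $n=2k+4$ variables. If $u$, $x_i$, and $y$ are given
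the weights $1$, $2$, and $2m-4$, then $f$ is homogeneous of degree $2m$ and the
sum of all weights is $\nu=2m+4k+1$. We let
\[
s_0=-\frac{\nu}{2m}=-1-\frac{4k+1}{2m}.
\]
Since $m\ge3$ and $4k+1$ is odd, we have
\begin{equation}
\label{eq:s0}
-k-1<s_0<-1\quad\text{and}\quad s_0\notin\tfrac1m\Z.
\end{equation}
Over $\CC$, the signs $a_i$ can be changed by rescaling $x'$.

\section{The canonical measure on a quadric cone}
\label{s:cone}

The smooth locus of the cone $\{Q=0\}$ carries the Gelfand--Leray form $dx/dQ$,
and hence a measure over every local field. In this section we study the
push-forward of this measure, first over non-Archimedean fields and then
over~$\CC$.

\subsection{Non-Archimedean fields}
\label{ss:density}

Let $K$ be a non-Archimedean local field with $q$ odd. Set $\epsilon=1$ if
$(-1)^{k+1}a_1\cdots a_{2k+1}$ is a square in $\F_q$, and $\epsilon=-1$
otherwise. We put $\theta=\epsilon q^{-k}$ and
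\[
A=\frac{1-\theta^2}{1-q\theta^2},\qquad
B=\frac{\theta(1+\theta)(1-q\theta)}{1-q\theta^2},\qquad
C=\frac{1-q^{-1}\theta}{1-\theta},\qquad D=1-C.
\]
Note that $B=0$ if and only if $k=1$ and $\epsilon=1$. Define
\[
\rho(x_0)=A+B\,|x_0|^{2k-1}.
\]
Clearing denominators, one checks that
\begin{equation}
\label{eq:ABC}
A+B=1+\theta\quad\text{and}\quad
\int_\cO\rho\,dx_0=A+B\,\frac{1-q^{-1}}{1-\theta^2}=C.
\end{equation}

\begin{lemma}
\label{l:density}
Let $c,e\ge0$ be integers with $e\ge2c-1$, and let $U\subset\cO$ be a coset of
$\varpi^c\cO$. Then
\[
q^e\vol\{x\in\cO^{2k+2}\mid x_0\in U,\ \ord Q(x)\ge e\}=
\begin{cases}
\int_U\rho\,dx_0&\text{if $0\notin U$,}\\[2pt]
\int_U\rho\,dx_0+D\theta^e&\text{if $0\in U$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For a fixed $x_0\in\F_q$, the equation $Q(x_0,x')=0$ has $q^{2k}$ solutions in
$\F_q^{2k+1}$ if $x_0=0$, and $q^{2k}(1+\theta)$ solutions otherwise
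\cite[Theorem~6.27]{LN97}. We also recall the following consequence of Hensel's
lemma. In the residue class of a zero modulo $\varpi$ at which the gradient of a
polynomial does not vanish, the locus where the polynomial has order at least
$e\ge1$ has relative volume $q^{1-e}$.

Fix $x_0\in\cO$ of order $j$ and let $e>2j$. We claim that
\[
\alpha_j:=q^e\vol\{x'\in\cO^{2k+1}\mid\ord Q(x_0,x')\ge e\}
\]
is equal to $\rho(x_0)$. For $j=0$, the count above gives
$\alpha_0=1+\theta=A+B$. For $j\ge1$, the primitive vectors $x'$ contribute
$1-q^{-2k}$ to $\alpha_j$. For the remaining ones, we divide $x$ by $\varpi$ and
replace $e$ by $e-2$. This gives
\[
\alpha_j=1-\theta^2+q\theta^2\alpha_{j-1}.
\]
The fixed point of the recursion is $A$, so
$\alpha_j=A+B\,q^{(1-2k)j}$, as claimed. If $0\notin U$, then all elements of
$U$ have order at most $c-1$, and the first formula follows.

By the first formula and \eqref{eq:ABC}, the second one is equivalent to
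\[
\beta_e:=q^e\vol\{x\in\cO^{2k+2}\mid\ord Q(x)\ge e\}=C+D\theta^e.
\]
This is true for $\beta_0=1$ and for $\beta_1=1+(1-q^{-1})\theta$. For $e\ge2$,
separating the primitive vectors as before, we get
\[
\beta_e=(\beta_1-q^{-2k-1})+\theta^2\beta_{e-2}
=(1-\theta^2)\,C+\theta^2\beta_{e-2},
\]
and we conclude by induction.
\end{proof}

Letting $e\to\infty$, we see that $\rho$ is the density of the push-forward by
$x_0$ of the Gelfand--Leray measure on the integral points of the cone. The zeta
function of $w$ on the product of the cone and the $u$-line is therefore
$I(q^{-s})$, where
\[
I(X)=\int_{\cO^2}\rho(x_0)\,X^{\ord(x_0+u^2)}\,dx_0\,du.
\]

\begin{proposition}
\label{p:I}
We have
\[
I(X)=A\,\frac{1-q^{-1}}{1-q^{-1}X}+B\,\frac{(1-q^{-1})\,R(X)}{1-q^{-4k-1}X^2},
\]
where
\[
R(X)=\frac{1-q^{-1}}{1-q^{-2k}}+q^{-2k-1}X+\frac{(1-q^{-1})X}{q-X}.
\]
If $B\ne0$, then $I(X)$ has a simple pole at $X_0=q^{2k+1/2}$.
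\end{proposition}

\begin{proof}
The constant term of $\rho$ gives the first summand. Let $I_1(X)$ be the
integral of $|x_0|^{2k-1}X^{\ord w}$ over $\cO^2$. By homogeneity, the region
where $\ord x_0\ge2$ and $\ord u\ge1$ contributes $q^{-4k-1}X^2I_1(X)$. The
region where $\ord x_0\le1$ and $\ord u\ge1$ contributes
\[
q^{-1}(1-q^{-1})(1+q^{-2k}X).
\]
When $u$ is a unit, we distinguish whether $x_0$ is congruent modulo $\varpi$ to
$0$, to $-u^2$, or to neither. This last region contributes
\[
(1-q^{-1})\Big(q^{-2k}\,\frac{1-q^{-1}}{1-q^{-2k}}
+\frac{(1-q^{-1})X}{q-X}+1-2q^{-1}\Big).
\]
The last two contributions add up to $(1-q^{-1})R(X)$, which proves the formula.
Writing $a=q^{-1/2}$, we have
\[
R(X_0)=a-a^{4k-1}\,\frac{1-a^2}{1-a^{4k}}\cdot\frac{1-a}{1-a^{4k-1}}
>a-a^{4k-1}>0.
\]
As $X_0\ne q$, the last assertion follows.
\end{proof}

\subsection{The complex numbers}

The next result is not used in the sequel, but it isolates the difference
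between the two kinds of places. We take $Q=\sum x_i^2$ and write
$\Delta=\sum\partial_i^2$, where $\partial_i=\partial/\partial x_i$ is the
holomorphic derivative. Let $\mu$ be the Gelfand--Leray measure on
$\{Q=0\}\subset\CC^{2k+2}$. It is locally finite, since dilation by $r$
multiplies volumes by $r^{4k}$.

\begin{proposition}
\label{p:huygens}
For every $\Phi\in C_c^\infty(\CC^{2k+3})$, the push-forward of
$\Phi\,d\mu(x)\,du$ by $w$ has a smooth density. In particular, all poles of
$\int|w|^{2s}\Phi\,d\mu(x)\,du$ are integers.
\end{proposition}

\begin{proof}
We have $\Delta Q^s=4s(s+k)Q^{s-1}$. Hence the Bernstein--Sato polynomial of $Q$
divides $(s+1)(s+k+1)$, and by Lemma~\ref{l:continuation} each of the families
$Q^{-j}|Q|^{2s}$ has at most a simple pole at $-1$. Away from the origin, the
residue of $|Q|^{2s}$ is a nonzero multiple of $\mu$. The same is true
everywhere, because no nonzero distribution supported at the origin is
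homogeneous of degree $-4$. Now
\[
\Delta^k|Q|^{2s}=4^k\prod_{j=0}^{k-1}(s-j)(s+k-j)\cdot Q^{-k}|Q|^{2s},
\]
and the product contains the factor $s+1$. Taking residues gives
$\Delta^k\mu=0$.

Let $T(\lambda,\Phi)=\int e^{\lambda w-\bar\lambda\bar w}\,\Phi\,d\mu(x)\,du$ be
the Fourier transform of the push-forward. It is bounded in $\lambda\in\CC$ for
every $\Phi$. Since
$e^{-\lambda w}\Delta e^{\lambda w}=\lambda^2+2\lambda\partial_0+\Delta$, we have
\[
T\big(\lambda,(\lambda^2+2\lambda\partial_0+\Delta)^k\Phi\big)=0.
\]
Thus $T(\lambda,\Phi)$ is a finite sum of terms $\lambda^{-j}T(\lambda,\Phi_j)$
with $j\ge1$ and $\Phi_j$ independent of $\lambda$. Iterating, we see that it
decreases rapidly.
\end{proof}

\begin{remark}
For $k\ge2$, Propositions~\ref{p:I} and~\ref{p:huygens} show that on the
singular variety $\{Q=0\}\times\mathbb A^1$ the comparison of poles fails even
modulo $\Z$. The function $w$ has the non-Archimedean pole $-2k-\frac12$, while
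its complex poles are integers.
\end{remark}

\section{Non-Archimedean and topological poles}

We now transfer the pole found in Proposition~\ref{p:I} to the polynomial $f$.

\subsection{The Igusa zeta function}

We keep the notation of Section~\ref{ss:density}, and set
\[
J(X)=\int_\cO X^{2\ord u}\,du=\frac{1-q^{-1}}{1-q^{-1}X^2}.
\]

\begin{theorem}
\label{t:igusa}
Let $K$ be a non-Archimedean local field with $q$ odd, and write $t=q^{-s}$ and
$z=q^{-s-1}$. Then
\begin{multline}
\label{eq:igusa}
\frac{q-t}{1-t}\big(1-t\,Z_K(f,s)\big)\\
=\frac{q-z}{1-z}\big(C-z\,I(z^m)\big)
+D\,\frac{q-\theta z}{1-\theta z}\big(1-\theta z\,J(\theta^mz^m)\big).
\end{multline}
Unless $k=1$ and $\epsilon=1$, the number $s_0$ is a simple pole of $Z_K(f,s)$.
\end{theorem}

\begin{proof}
For $e\ge0$, let $M_e$ be the volume of the subset of $\cO^n$ where
$\ord f\ge e$, and let
\[
\lambda_e=\int_{m\ord w\ge e}\rho(x_0)\,dx_0\,du,\qquad
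\kappa_e=\vol\{u\in\cO\mid 2m\ord u\ge e\}.
\]
Summing geometric series under the integral sign, we get
\begin{gather*}
\sum_{e\ge0}M_et^e=\frac{1-t\,Z_K(f,s)}{1-t},\\
\sum_{e\ge0}\lambda_ez^e=\frac{C-z\,I(z^m)}{1-z},\qquad
\sum_{e\ge0}\kappa_ez^e=\frac{1-z\,J(z^m)}{1-z}.
\end{gather*}

Fix $(x,u)$, and let $\mu_e$ be the volume of the set of $y\in\cO$ for which
$\ord f\ge e$. Let $e\ge1$. If $\ord Q<e$, then $f$ is uniformly distributed on
the ball $w^m+Q\cO$, which either contains $\varpi^{e-1}\cO$ or is disjoint from
it. Hence $q\mu_e-\mu_{e-1}=0$. If $\ord Q\ge e$ and $e'\in\{e-1,e\}$, then
$\mu_{e'}$ is $1$ when $m\ord w\ge e'$ and is $0$ otherwise. It follows that
\[
qM_e-M_{e-1}=q\,V(e,e)-V(e,e-1),
\]
where $V(e,e')$ is the volume of the set of $(x,u)$ with $\ord Q\ge e$ and
$m\ord w\ge e'$.

For a fixed $u$, the last condition means that $x_0\in-u^2+\varpi^c\cO$ with
$c=\lceil e'/m\rceil$. We have $2c-1\le e$, and this coset contains $0$ exactly
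when $2m\ord u\ge e'$. Lemma~\ref{l:density} gives
\[
V(e,e')=q^{-e}(\lambda_{e'}+D\theta^e\kappa_{e'}).
\]
Since $M_0=1=\lambda_0+D\kappa_0$, we obtain
\[
(q-t)\sum_{e\ge0}M_et^e
=(q-z)\sum_{e\ge0}\lambda_ez^e+D(q-\theta z)\sum_{e\ge0}\kappa_e(\theta z)^e,
\]
which is \eqref{eq:igusa}.

At $s=s_0$ we have $z^m=X_0$. By \eqref{eq:s0}, neither $t$ nor $z$ is equal to
$1$ or $q$ there, and $|\theta z|<1$. The second term on the right of
\eqref{eq:igusa} is therefore regular at $s_0$. By Proposition~\ref{p:I}, the
first term has a simple pole at $s_0$ whenever $B\ne0$.
\end{proof}

\subsection{The topological zeta function}

Letting $q$ tend to $1$ in \eqref{eq:igusa} leads to the following formula.

\begin{theorem}
\label{t:top}
Writing $v=m(s+1)$, we have
\[
\Ztop(f,s)=1-\frac{2ms}{k(s+1)}
\left(\frac{(s+2)\big((k+1)v+2k^2+2k+1\big)}{(v+1)(2v+4k+1)}
-\frac{s+k+2}{2v+2mk+1}\right).
\]
If $k\ge2$, then $s_0$ is a simple pole of $\Ztop(f,s)$.
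\end{theorem}

\begin{proof}
We may choose the signs so that $(-1)^{k+1}a_1\cdots a_{2k+1}=1$. Then
$\theta=q^{-k}$ for every odd $q$, and Lemma~\ref{l:limit} applies to the
rational function determined by \eqref{eq:igusa}. As $q\to1$, we have
\[
A\to\frac{2k}{2k-1},\qquad B\to\frac{2(k-1)}{2k-1},\qquad
C\to\frac{k+1}k,\qquad D\to-\frac1k.
\]
Since $z^m=q^{-v}$, Proposition~\ref{p:I} shows that $I(z^m)$ tends to
\[
\frac{2k}{(2k-1)(v+1)}
+\frac{2(k-1)}{2k-1}\cdot\frac{\frac1{2k}+1+\frac1{v+1}}{2v+4k+1}
=\frac{(3k+1)v+(k+1)(4k+1)}{k(v+1)(2v+4k+1)}.
\]
Consequently,
\begin{align*}
C-z\,I(z^m)&\to\frac{2v\big((k+1)v+2k^2+2k+1\big)}{k(v+1)(2v+4k+1)},\\
1-\theta z\,J(\theta^mz^m)&\to\frac{2m(s+k+1)}{2v+2mk+1}.
\end{align*}
The three fractions appearing in \eqref{eq:igusa} tend to $\frac{s+1}s$,
$\frac{s+2}{s+1}$, and $\frac{s+k+2}{s+k+1}$, respectively. This gives the
formula.

At $s=s_0$ we have $2v+4k+1=0$, and no other denominator vanishes because
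$m\ge3$ and $s_0\ne-1$. The factors $s$ and $s+2$ are nonzero at $s_0$, and
$(k+1)v+2k^2+2k+1$ takes the value $(1-k)/2$.
\end{proof}

\begin{example}
For $k=2$ and $m=3$, we have $s_0=-5/2$ and
\[
\Ztop(f,s)=\frac{18s^3+121s^2+341s+380}{(s+1)(3s+4)(2s+5)(6s+19)}.
\]
\end{example}

\section{Archimedean poles}

The purpose of this section is to show that $s_0$ is not a pole over $\CC$, and
to see what happens over $\R$.

\subsection{The complex zeta function}

We prove the following more precise statement.

\begin{theorem}
\label{t:complex}
Every pole of the complex zeta function of $f$ with real part greater than
$-k-1$ belongs to $\frac1m\Z$. In particular, $s_0$ is not a pole.
\end{theorem}

The proof is given in Section~\ref{ss:proof}. We first record the comparison
with the finite places.

\begin{corollary}
For all $k\ge2$ and $r\ge1$, there are a polynomial $g$ over $\Z$ in $r(2k+4)$
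variables and a rational number $s_0$ with the following properties:
\begin{enumerate}
\item
$s_0$ is a pole of order $r$ of $\Ztop(g,s)$, and of $Z_K(g,s)$ for every
non-Archimedean local field $K$ of odd residue characteristic;
\item
none of the numbers $s_0+j$, with $j\in\Z$ and $j>-k$, is a pole of the complex
zeta function of $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $m=2k+1$, so that $s_0>-2$. The numbers in (2) are greater than $-k-1$ and
do not lie in $\frac1m\Z$. For $r=1$, we can therefore take $g=f$ by
Theorems~\ref{t:igusa}, \ref{t:top}, and~\ref{t:complex}. In general, let $g$ be
the product of $r$ copies of $f$ in disjoint sets of variables. Its Igusa and
topological zeta functions are the $r$-th powers of those of $f$, and its
complex zeta function is the $r$-fold tensor product of that of $f$.
\end{proof}

\begin{example}
Take $k=1$, $m=3$, and
\[
f=(x_0+u^2)^3+y\,(x_0^2+x_1^2+x_2^2-x_3^2).
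\]
Then $\epsilon=-1$ for $K=\Q_p$ with $p\equiv3\pmod4$. Thus $s_0=-11/6$ is a
pole at all these primes, and is not a pole over $\CC$.
\end{example}

\subsection{Proof of Theorem~\ref{t:complex}}
\label{ss:proof}

We may assume that $Q=\sum x_i^2$. Fix $s_1\notin\frac1m\Z$ with
$\re s_1>-k-1$. We begin by working away from the origin.

\begin{lemma}
\label{l:away}
For every $j\in\Z$, the family of distributions $f^{-j}|f|^{2s}$ on
$\CC^n\setminus\{0\}$ is holomorphic at $s_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:continuation}, it is enough to show that at every point
$p=(x,u,y)\ne0$, each root of the local Bernstein--Sato polynomial of $f$ either
lies in $\frac1m\Z$ or is less than $-k-1$. This is clear unless $p$ is a
singular point of $\{f=0\}$. At such a point $Q=\partial f/\partial y=0$. It
follows that $w=0$, and then that $yx_i=0$ for all $i$.

\begin{case}
Assume that $y=0$.
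\end{case}

Since $w=0$ and $p\ne0$, we have $x\ne0$. Since $Q=0$, we even have $x'\ne0$.
Therefore $dw$, $dQ$, and $dy$ are linearly independent at $p$, and
$f=z_1^m+z_2^2+z_3^2$ in suitable local coordinates. All roots lie in
$\frac1m\Z$.

\begin{case}
Assume that $y\ne0$.
\end{case}

Here $x=0$ and $u=0$. As $m\ge3$, the Hessian of $f$ with respect to $x$ is
nondegenerate at $p$. For nearby values of $(u,y)$, the critical point with
respect to $x$ is given by $x'=0$ and $2yx_0+m(x_0+u^2)^{m-1}=0$. Its coordinate
$x_0$ is divisible by $u^{2m-2}$, so the critical value $(x_0+u^2)^m+yx_0^2$ is
$u^{2m}$ times a unit. By the Morse lemma with parameters, we have
$f=z_0^{2m}+z_1^2+\dots+z_{2k+2}^2$ in suitable local coordinates. The roots
other than $-1$ are less than $-k-1$.
\end{proof}

The next lemma is the algebraic form of Huygens' principle that we need. We
denote by $\dv$ the divergence of holomorphic vector fields with respect to the
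standard volume form.

\begin{lemma}
\label{l:exact}
Let $P\in\CC[x,u,y]$ be a monomial whose degree in $y$ is less than $k$. Then
there is a polynomial vector field $\xi$ such that $P=\dv\xi+\xi(f)$.
\end{lemma}

\begin{proof}
Write $P=y^aP_0(x)u^b$. Consider the vector space
\[
\cM=\CC[x,y]\,e^{yQ}\big/\partial_y\big(\CC[x,y]\,e^{yQ}\big),
\]
on which the operators $x_i$ and $\partial_i$ act. For every $j\ge0$ we have
\begin{align*}
\Delta(y^je^{yQ})&=\big(4y^{j+2}Q+(4k+4)y^{j+1}\big)e^{yQ}\\
&=4\,\partial_y(y^{j+2}e^{yQ})+4(k-1-j)\,y^{j+1}e^{yQ}.
\end{align*}
Since $a<k$, the class of $y^ae^{yQ}$ in $\cM$ is killed by $\Delta^{k-a}$. The
identity
\[
\Delta^{j+1}x_i=x_i\Delta^{j+1}+2(j+1)\,\partial_i\Delta^j
\]
then shows that the class of $y^aP_0e^{yQ}$ is killed by a power of $\Delta$.

On the quotient $\cH=\cM/\sum_{i\ge1}\partial_i\cM$, the operator $\Delta$ acts
as $\partial_0^2$. Hence the class $h\in\cH$ of $y^aP_0e^{yQ}$ is killed by a
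power of $\partial_0$. The vector field $\delta=\partial_u-2u\,\partial_0$ acts
on $\cH[u]$, and
\[
\delta(u^{b+1}h)=(b+1)\,u^bh-2\,u^{b+2}\partial_0h.
\]
By induction on the power of $\partial_0$ needed to kill $h$, we see that $u^bh$
lies in $\delta(\cH[u])$ for every $b\ge0$. This means that there are
polynomials $g,g_0,\dots,g_{2k+1}$ such that
\[
P\,e^{yQ}=\delta(g_0e^{yQ})+\sum_{i\ge1}\partial_i(g_ie^{yQ})
+\partial_y(g\,e^{yQ}).
\]
Each of the vector fields $\delta$, $\partial_y$, and $\partial_i$ with $i\ge1$
kills $w$ and has divergence zero. Multiplying by $e^{w^m}$, we get
$P\,e^f=\dv(e^f\xi)$ with $\xi=g_0\delta+\sum_{i\ge1}g_i\partial_i+g\,\partial_y$.
\end{proof}

\begin{lemma}
\label{l:divergence}
For every monomial $P\in\CC[x,u,y]$, there are finitely many polynomial vector
fields $\xi_j$, indexed by integers $j$, and rational functions $c_j(s)$ that
are regular at $s_1$, such that
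\begin{equation}
\label{eq:divergence}
Pf^s=\sum_jc_j(s)\dv(f^{s-j}\xi_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the weighted degree of $P$ and $\eta$ the weighted Euler vector
field. We have
\[
\dv(Pf^s\eta)=(d+2ms+\nu)\,Pf^s,
\]
which proves the lemma unless $d+2ms_1+\nu=0$. In the remaining case,
\[
d<2m(k+1)-\nu=k(2m-4)-1.
\]
Since $y$ has weight $2m-4$, the degree of $P$ in $y$ is less than $k$. Let
$\xi$ be as in Lemma~\ref{l:exact}, and let $\xi_j$ be its homogeneous component
that raises weighted degrees by $d+2mj$. Then $\dv\xi_j+\xi_{j-1}(f)$ is equal
to $P$ for $j=0$, and to zero for $j\ne0$.

Set $c_j(s)=\Gamma(s+1)/\Gamma(s+1-j)$. These are rational functions whose poles
are integers, and they satisfy $c_0=1$ and $c_{j+1}=(s-j)\,c_j$. Therefore
\[
\sum_jc_j\dv(f^{s-j}\xi_j)
=\sum_jc_j\,f^{s-j}\big(\dv\xi_j+\xi_{j-1}(f)\big)=Pf^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
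By Lemma~\ref{l:away}, the coefficients of the polar part of $|f|^{2s}$ at $s_1$
are distributions supported at the origin. Fix $\varphi\in C_c^\infty(\CC^n)$
equal to $1$ near the origin. A distribution supported at the origin is zero if
it vanishes on $\varphi P\overline{P'}$ for all monomials $P$ and $P'$.

We multiply \eqref{eq:divergence} by $\varphi\,\overline{P'}\,\bar f^{\,s}$ and
integrate by parts. For $\re s\gg0$, this gives
\[
\int_{\CC^n}|f|^{2s}\,\varphi P\overline{P'}
=-\sum_jc_j(s)\int_{\CC^n}f^{-j}|f|^{2s}\,\overline{P'}\,\xi_j(\varphi).
\]
The functions $\xi_j(\varphi)$ have compact support in $\CC^n\setminus\{0\}$. By
Lemma~\ref{l:away}, the continuation of the right-hand side is holomorphic at
$s_1$. Hence the polar part of $|f|^{2s}$ at $s_1$ is zero. The assertion about
$s_0$ follows from \eqref{eq:s0}.
\end{proof}

\subsection{Real forms}

Over $\R$ the answer depends on the signs $a_i$. For $\Phi\in C_c^\infty(\R^n)$,
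let
\[
E(\tau)=\int_{\R^n}e^{i\tau f}\,\Phi,\qquad
Z_\pm(s)=\int_{\pm f>0}|f|^s\,\Phi.
\]
If $E(\tau)=O(|\tau|^{-1})$, then for $\re s<0$ close to zero we have the
classical relation
\begin{equation}
\label{eq:mellin}
\int_0^\infty E(\pm\tau)\,\tau^{-s-1}\,d\tau
=\Gamma(-s)\big(e^{\mp i\pi s/2}Z_+(s)+e^{\pm i\pi s/2}Z_-(s)\big).
\end{equation}
It is obtained by inserting a factor $e^{-r\tau}$ and letting $r>0$ tend to
zero.

\begin{proposition}
If all $a_i$ are equal to $1$, then every pole of the real zeta function of $f$
with real part greater than $-k-1$ is an integer. In particular, $s_0$ is not a
pole.
\end{proposition}

\begin{proof}
The Fourier transform of $\Phi$ with respect to $y$ decreases rapidly, uniformly
in $(x,u)$. Integrating first over $y$, we therefore get
\[
|E(\tau)|\le\mathrm{const}\cdot\int_{\R^{2k+2}}\big(1+|\tau|\,Q(x)\big)^{-k-2}\,dx
=O(|\tau|^{-k-1}).
\]
Thus the left-hand side of \eqref{eq:mellin} is holomorphic for $-k-1<\re s<0$.
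Adding the two equations, we see that $\Gamma(-s)\cos(\pi s/2)\,(Z_++Z_-)$ is
holomorphic in this strip.
\end{proof}

A Lorentzian form behaves differently, and this detects $s_0$ as a root.

\begin{proposition}
\label{p:root}
If $k\ge2$ and $m\ge2k+1$, then $s_0$ is a root of the Bernstein--Sato
polynomial of $f$.
\end{proposition}

\begin{proof}
Note that $-2<s_0<-1$. We may assume that $Q=x_0^2-\|x'\|^2$. Take
\[
\Phi=\varphi_1(w)\,\varphi_2(u)\,\varphi_3(\|x'\|^2)\,\varphi_4(y),
\]
where each $\varphi_i\in C_c^\infty(\R)$ is equal to $1$ near zero. We require
that $\varphi_1$ be supported in $[-1,1]$, that $\varphi_2=1$ on $[-1,1]$, and
that $\varphi_3(x_0^2)=1$ on the support of $\varphi_1(w)\varphi_2(u)$.

Write $r_+=\max\{r,0\}$. The function $\psi(r)=r_+^{k-1/2}\varphi_3(r)$ is
Lipschitz because $k\ge2$. In polar coordinates, the integral of
$e^{i\tau yQ}\varphi_3\varphi_4$ over $(x',y)$ is a positive multiple of
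\[
\int_\R\widehat\varphi_4\big(\tau(x_0^2-r)\big)\,\psi(r)\,dr
=\frac{2\pi}\tau\,\psi(x_0^2)+O(\tau^{-2})\qquad(\tau\to+\infty),
\]
uniformly in $x_0$. Here $\widehat\varphi_4(r)=\int e^{iry}\varphi_4(y)\,dy$. On
the support of $\varphi_1\varphi_2$ we have $\psi(x_0^2)=|w-u^2|^{2k-1}$. For
$|w|\le1$,
\[
\int_\R|w-u^2|^{2k-1}\varphi_2(u)\,du
=\int_\R(u^2-w)^{2k-1}\varphi_2(u)\,du+2\int_{u^2<w}(w-u^2)^{2k-1}\,du.
\]
This is a polynomial in $w$ plus a positive multiple of $w_+^{2k-1/2}$.

By Erd\'elyi's lemma \cite{Erd56}, for $a>0$ the integral
$\int_0^\infty e^{\pm i\tau w^m}w^{a-1}\varphi_1(w)\,dw$ differs from
$\frac1m\Gamma(\frac am)\,e^{\pm i\pi a/2m}\,\tau^{-a/m}$ by a rapidly decreasing
function of $\tau$. It follows that
\[
E(\tau)=\gamma\,\tau^{s_0}+\sum_{j=1}^{m-1}\gamma_j\,\tau^{-1-j/m}+O(\tau^{-2})
\]
with $\gamma\ne0$. By \eqref{eq:s0} and \eqref{eq:mellin}, one of $Z_+$ and
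$Z_-$ has a pole at $s_0$. The functional equation \eqref{eq:bernstein} applies
to each of them, so $s_0+j$ is a root of the Bernstein--Sato polynomial for some
integer $j\ge0$.

It remains to see that no root is greater than $-1$. The largest root is the
negative of the log canonical threshold \cite[Theorem~10.6]{Kol97}. For
$-1<s<0$, the integral of $|f|^{2s}$ over a fixed disc in the complex variable
$y$ is at most a constant times $|Q|^{2s}$, which is locally integrable. The
threshold is therefore $1$, and $j=0$.
\end{proof}

\begin{thebibliography}{DLY24}

\bibitem[Bar84]{Bar84}
D.~Barlet, \emph{Contribution effective de la monodromie aux d\'eveloppements
asymptotiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 293--315.

\bibitem[Ber72]{Ber72}
I.~N. Bernstein, \emph{The analytic continuation of generalized functions with
respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

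\bibitem[Bla19]{Bla19}
G.~Blanco, \emph{Poles of the complex zeta function of a plane curve},
Adv. Math. \textbf{350} (2019), 396--439.

\bibitem[DLY24]{DLY24}
D.~Davis, A.~C. L\H{o}rincz, and R.~Yang, \emph{Archimedean zeta functions,
singularities, and Hodge theory}, preprint (2024), arXiv:2412.07849.

\bibitem[Den91]{Den91}
J.~Denef, \emph{Report on Igusa's local zeta function}, S\'eminaire Bourbaki,
Exp.~741, Ast\'erisque \textbf{201--203} (1991), 359--386.

\bibitem[DL92]{DL92}
J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions
z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5}
(1992), 705--720.

\bibitem[DL01]{DL01}
J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties},
European Congress of Mathematics, Vol.~I (Barcelona, 2000), Progr. Math.
\textbf{201}, Birkh\"auser, 2001, 327--348.

\bibitem[Erd56]{Erd56}
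A.~Erd\'elyi, \emph{Asymptotic expansions}, Dover, 1956.

\bibitem[GS64]{GS64}
I.~M. Gelfand and G.~E. Shilov, \emph{Generalized functions, Vol.~1},
Academic Press, 1964.

\bibitem[Igu00]{Igu00}
J.~Igusa, \emph{An introduction to the theory of local zeta functions},
AMS/IP Stud. Adv. Math. \textbf{14}, 2000.

\bibitem[Kas76]{Kas76}
M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math.
\textbf{38} (1976), 33--53.

\bibitem[Kat08]{Kat08}
N.~M. Katz, appendix to T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge
polynomials of character varieties}, Invent. Math. \textbf{174} (2008),
555--624.

\bibitem[KSZ90]{KSZ90}
T.~Kimura, F.~Sato, and X.-W. Zhu, \emph{On the poles of $p$-adic complex powers
and the $b$-functions of prehomogeneous vector spaces}, Amer. J. Math.
\textbf{112} (1990), 423--437.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry (Santa Cruz,
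1995), Proc. Sympos. Pure Math. \textbf{62}, Part~1, 1997, 221--287.

\bibitem[Lic89]{Lic89}
B.~Lichtin, \emph{Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function},
Ark. Mat. \textbf{27} (1989), 283--304.

\bibitem[LN97]{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University
Press, 1997.

\bibitem[Loe88]{Loe88}
F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein},
Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem[Loe90]{Loe90}
F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques, polyn\^omes de Bernstein, et
poly\`edres de Newton}, J. Reine Angew. Math. \textbf{412} (1990), 75--96.

\bibitem[Mal83]{Mal83}
B.~Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie
\'evanescente}, Ast\'erisque \textbf{101--102} (1983), 243--267.

\bibitem[Mus22]{Mus22}
M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials for general ideals vs.\
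principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3655--3662.

\bibitem[Sie35]{Sie35}
C.~L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen},
Ann. of Math. (2) \textbf{36} (1935), 527--606.

\bibitem[Sie90]{Sie90}
D.~Siersma, \emph{The monodromy of a series of hypersurface singularities},
Comment. Math. Helv. \textbf{65} (1990), 181--197.

\bibitem[Vey07]{Vey07}
W.~Veys, \emph{Monodromy eigenvalues and zeta functions with differential
forms}, Adv. Math. \textbf{213} (2007), 341--357.

\bibitem[Yan78]{Yan78}
T.~Yano, \emph{On the theory of $b$-functions}, Publ. Res. Inst. Math. Sci.
\textbf{14} (1978), 111--202.

\end{thebibliography}

\end{document}
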